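\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tp}{^{\mathsf T}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A rank-one proof that the Helleseth--Ichanska--Kaleyski\\ functions $F_2$ and $F_3$ are APN}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shi, Qu and Li proved the conjecture of Helleseth, Ichanska and Kaleyski that two functions $F_2,F_3$ on $\F_{2^{2m}}$ are APN for all odd $m\ge5$ with $3\nmid m$. We give a short self-contained proof. After one rescaling, the two derivative equations say that two $2\times2$ matrices are singular, and a telescoping sum of rank-one matrices finishes the argument. No eigenvalues are computed, and no cases are distinguished by trace, by parity, or between $F_2$ and $F_3$. The same argument applies to every Frobenius exponent coprime to $m$.
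\end{abstract}

\section{Introduction}

A map $F$ from a finite $\F_2$-vector space to itself is \emph{almost perfect nonlinear} (APN) if $F(z+a)+F(z)=c$ has at most two solutions $z$ for every $a\ne0$ and every $c$. We give a new proof of the following theorem.

\begin{theorem}[Shi, Qu and Li \cite{SQL}]\label{thm:main}
Let $m\ge5$ be odd with $3\nmid m$. Let $i=(m-2)^{-1}\bmod 2m$, $k=(m-3)/2$ and $\beta\in\F_4\setminus\F_2$. For $z\in\F_{2^{2m}}$ write $\bar z=z^{2^m}$ and
\[
B(z)=z^3+\beta z^{2^i+1}+\beta^2\bar z^{\,3}+\bar z^{\,2^i+1}.
\]
Then the following two functions are APN on $\F_{2^{2m}}$:
\begin{align*}
F_2(z)&=B(z)+\beta\sum_{j=1}^{k}(z\bar z)^{2^j}+\sum_{j=k+1}^{m-1}(z\bar z)^{2^j},\\
F_3(z)&=B(z)+\beta^2z\bar z+\sum_{j=1}^{k}(z\bar z)^{2^j}+\beta\sum_{j=k+1}^{m-1}(z\bar z)^{2^j}.
\end{align*}
\end{theorem}

\paragraph{Previous proofs.}
The theorem was conjectured by Helleseth, Ichanska and Kaleyski \cite{HIK}. Shi, Qu and Li \cite{SQL} turn a nontrivial zero of a derivative into an invertible $2\times2$ matrix $P$ satisfying two trace equations. They then study the eigenvalues of a twisted conjugate $P^{-1}MP^\sigma$ of a fixed matrix $M$, and the action of Frobenius on its eigenlines. This leads to six cases. In the first the eigenvalue is repeated, and a lemma on nilpotent matrices is used. In the second the eigenvalues are distinct and lie in $\F_{2^m}$. In the other four they lie outside $\F_{2^m}$, and the argument depends on the function ($F_2$ or $F_3$) and on the parity of $(m-1)/2$.

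Calderini \cite[Theorem E]{Cal} extended the bivariate form of the theorem by a parameter $\alpha$, which allows $3\mid m$. He describes his proof \cite[Section 8 and Appendix B]{Cal} as following the strategy of \cite{SQL}. We know of no other proof.

\paragraph{What is new.}
We remove the eigenvalue analysis, and all six cases with it, by three observations.
\begin{enumerate}
\item Up to an additive bijection of the output, $F_2$ and $F_3$ each consist of the first two terms $(f_1,f_2)$ of a sequence of functions $f_j$. The two functions differ only in the value of one integer parameter (Section~\ref{sec:main}).
\item Dividing $P$ by a root $v$ of $v^2+v=\det P$ turns the derivative of \emph{every} $f_j$ into a single determinant, up to a nonzero factor. This is identity \eqref{eq:key}.
\item If the first two of these determinants vanish, then all of them do (Lemma~\ref{lem:rank}). But the one with $j=2m$ is visibly nonzero.
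\end{enumerate}
Sections \ref{sec:lemma}--\ref{sec:main} contain the whole proof and use only textbook facts about finite fields and determinants. Section~\ref{sec:more} records a by-product: the same argument proves Calderini's extension, and its analogue for every Frobenius exponent coprime to $m$.

From \cite{SQL} we keep the determinantal forms $\det(z\ \ Mz^\sigma)$, the matrix $P$, the treatment of $\det P=0$, and the idea of iterating a semilinear map. The element $v$ also occurs there, in a formula for the eigenvalues. Lemma~\ref{lem:rank} is a semilinear variant of the classical fact that the nonzero members of a linear space of matrices of rank at most one share their image or their kernel.

\section{A lemma on rank-one matrices}\label{sec:lemma}

Field automorphisms act entrywise on vectors and matrices. We write $(a\ \ b)$ for the matrix with columns $a$ and $b$.

\begin{lemma}\label{lem:rank}
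Let $\sigma$ be an automorphism of a field $E$ of characteristic $2$. Let $M,N_0,N_1,\dots$ be $2\times2$ matrices over $E$ with $N_{j+1}=MN_j^\sigma$ for all $j\ge0$. If $N_0+N_1$ and $N_0+N_2$ are singular, then $N_0+N_j$ is singular for every $j$.
\end{lemma}

\begin{proof}
If $N_1=N_0$, the sequence is constant and there is nothing to prove. Otherwise $N_0+N_1=u_0w_0\tp$ with nonzero columns $u_0,w_0\in E^2$. Put $u_{l+1}=Mu_l^\sigma$ and $w_{l+1}=w_l^\sigma$. Then $N_l+N_{l+1}=u_lw_l\tp$ for all $l$, so
\begin{equation}\label{eq:tele}
N_0+N_j=u_0w_0\tp+u_1w_1\tp+\dots+u_{j-1}w_{j-1}\tp.
\end{equation}
In particular $N_0+N_2=(u_0\ \ u_1)(w_0\ \ w_1)\tp$. One of these two factors is singular, so $u_1\in Eu_0$ or $w_1\in Ew_0$. By induction, all $u_l$ lie in $Eu_0$ or all $w_l$ lie in $Ew_0$. Either way, the sum \eqref{eq:tele} has rank at most one.
\end{proof}

\section{The APN argument}\label{sec:apn}

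Let $K=\F_{2^m}$. For $a,b\in K^2$ put $[a,b]=\det(a\ \ b)$. This form is bilinear, alternating and symmetric. For $l\ge1$ let
\[
t_l(c)=c+c^2+c^4+\dots+c^{2^{l-1}}.
\]
The map $t_l$ is additive, and $t_l(v^2+v)=v+v^{2^l}$ by telescoping.

\begin{proposition}\label{prop:apn}
Let $r\ge1$ be coprime to $m$, and write $c^\sigma=c^{2^r}$. Let $M\in\mathrm{SL}_2(K)$, and suppose that the map $\phi(z)=Mz^\sigma$ satisfies
\[
\text{\upshape(i)}\ \ [z,\phi z]\ne0
\qquad\text{and}\qquad
\text{\upshape(ii)}\ \ \phi^mz\ne z
\]
for all nonzero $z\in K^2$. Let $\nu:K^2\to K$ satisfy $\nu(a+b)+\nu(a)+\nu(b)=[a,b]$, and put
\[
f_j(z)=[z,\phi^jz]+t_{jr}(\nu(z))\qquad(j\ge1).
\]
Then $(f_1,f_2):K^2\to K^2$ is APN.
\end{proposition}

\begin{proof}
Fix $a\ne0$. The map
\[
D_j(b):=f_j(a+b)+f_j(a)+f_j(b)=[a,\phi^jb]+[b,\phi^ja]+t_{jr}([a,b])
\]
is additive in $b$. So it suffices to show that $D_1(b)=D_2(b)=0$ implies $b\in\{0,a\}$.

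Let $D_1(b)=D_2(b)=0$, and suppose for a contradiction that $[a,b]\ne0$. Choose $v$ in the quadratic extension $E$ of $K$ with $v^2+v=[a,b]$; then $v\ne0$. Let $\sigma$ act on $E$ by the same formula $c\mapsto c^{2^r}$, and put
\[
v_j=v^{2^{jr}},\qquad N_j=\frac1{v_j}\,(\phi^ja\ \ \phi^jb)\qquad(j\ge0).
\]
Then $N_{j+1}=MN_j^\sigma$ and $t_{jr}([a,b])=v_0+v_j$. Since $\det N_0=[a,b]/v^2=1+1/v_0$ and $\det M=1$, we have $\det N_j=1+1/v_j$ for all $j$. Expanding the determinant bilinearly in its columns gives
\begin{equation}\label{eq:key}
\det(N_0+N_j)
=\Bigl(1+\frac1{v_0}\Bigr)+\Bigl(1+\frac1{v_j}\Bigr)+\frac{[a,\phi^jb]+[b,\phi^ja]}{v_0v_j}
=\frac{D_j(b)}{v_0v_j}.
\end{equation}
So $N_0+N_1$ and $N_0+N_2$ are singular. By Lemma~\ref{lem:rank}, so is $N_0+N_{2m}$.

On the other hand, $\phi^m$ is $K$-linear on $K^2$; let $C$ be its matrix. Since $v_{2m}=v_0$,
\[
N_0+N_{2m}=(I+C^2)N_0=(I+C)^2N_0.
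\]
Here $I+C$ is invertible by (ii), and $N_0$ is invertible because $[a,b]\ne0$. This is a contradiction.

Hence $[a,b]=0$, that is, $b=\lambda a$ with $\lambda\in K$. Now $0=D_1(b)=(\lambda^\sigma+\lambda)[a,\phi a]$, so $\lambda^\sigma=\lambda$ by (i). As $\gcd(r,m)=1$, this gives $\lambda\in\F_2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

It remains to write $F_2$ and $F_3$ in the form of Proposition~\ref{prop:apn}. Put $s=(m-1)/2=k+1$, and take
\[
r=s\ \text{ for }F_3,\qquad r=s+m\ \text{ for }F_2.
\]
Both values are coprime to $m=2s+1$. The congruence $i(m-2)\equiv1\pmod{2m}$ shows that $i$ is odd, and then that $2i\equiv m-1\pmod{2m}$. Hence $i\equiv s\equiv r\pmod m$.

Since $m$ is odd, $\beta\notin K$ and $\bar\beta=\beta^2=\beta+1$. Identify $(x,y)\tp\in K^2$ with $x+\beta y\in\F_{2^{2m}}$. Then
\[
[z,w]=z\bar w+\bar zw,
\]
because both sides are alternating $K$-bilinear forms with value $1$ at $(z,w)=(1,\beta)$. So we may take $\nu(z)=z\bar z$. Define
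\[
\phi(z)=\beta\bar z^{\,2^i}=\beta z^{2^{i+m}}.
\]
As $i+m$ is even, the map $z\mapsto z^{2^{i+m}}$ fixes $\beta$. Thus $\phi(x+\beta y)=\beta x^\sigma+\beta^2y^\sigma$, so in coordinates $\phi$ has the required form, with
$M=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)\in\mathrm{SL}_2(K)$.
Also $\phi^jz=\beta^jz^{2^{j(i+m)}}$, and in particular
\[
\phi^2z=\beta^2z^{2^{m-1}},\qquad \phi^mz=\beta^mz.
\]
Since $3\nmid m$, we have $\beta^m\notin K$. So for $z\ne0$ the vector $\phi^mz$ is not on the line $Kz$. This gives (ii). It also gives (i), since $\phi z\in Kz$ would imply $\phi^mz\in Kz$. Therefore $(f_1,f_2)$ is APN.

We now compare $(f_1,f_2)$ with the given functions. We have
\[
[z,\phi z]=\beta^2z^{2^i+1}+\beta\bar z^{\,2^i+1},\qquad
[z,\phi^2z]^2=[z^2,\beta\bar z]=\beta^2z^3+\beta\bar z^{\,3},
\]
so $B(z)=\beta^2[z,\phi z]+\beta[z,\phi^2z]^2$. Writing $\nu=z\bar z$ and using $1=\beta^2+\beta$, we get
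\[
F_3+B=\beta^2\sum_{j=0}^{s-1}\nu^{2^j}+\beta\sum_{j=1}^{m-1}\nu^{2^j},\qquad
F_2+B=\beta^2\sum_{j=s}^{m-1}\nu^{2^j}+\beta\sum_{j=1}^{m-1}\nu^{2^j}.
\]
Because $\nu^{2^{j+m}}=\nu^{2^j}$ and equal terms cancel in pairs, the sums multiplying $\beta^2$ are $t_s(\nu)$ and $t_{s+m}(\nu)$ respectively. For the same reason $t_{2r}(\nu)=t_{m-1}(\nu)$ for both values of $r$, so the sum multiplying $\beta$ is $t_{2r}(\nu)^2$. Thus each of $F_2$ and $F_3$, with its own value of $r$, equals
\[
\beta^2f_1+\beta f_2^{\,2}.
\]
The map $(c_1,c_2)\mapsto\beta^2c_1+\beta c_2^2$ is an additive bijection $K^2\to\F_{2^{2m}}$, so $F_2$ and $F_3$ are APN. \qed

\section{A by-product}\label{sec:more}

This section is not needed for Theorem~\ref{thm:main}. Proposition~\ref{prop:apn} does not require $m$ to be odd or prime to $3$, and it allows any $r$ coprime to $m$. Write $\Tr=t_m$ for the absolute trace of $K$.

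\begin{corollary}\label{cor:all}
Let $m,d\ge1$ be coprime, $q=2^d$ and $e\in\{0,1\}$. Let $\alpha\in K$ be such that $X^{q+1}+X+\alpha$ has no root in $K$, and put $\gamma=\sqrt\alpha$. Then the following map is APN on $K^2$:
\[
(x,y)\longmapsto
\begin{pmatrix}
x^{q+1}+xy^q+\alpha y^{q+1}+\gamma\bigl(t_d(xy)+e\Tr(xy)\bigr)\\[3pt]
x^{q^2+1}+\alpha x^{q^2}y+(1+\alpha)^qxy^{q^2}+\alpha y^{q^2+1}+\gamma^{q+1}t_{2d}(xy)
\end{pmatrix}.
\]
\end{corollary}

\begin{proof}
The hypothesis forces $\alpha\ne0$. Take $r=d+em$, $\nu(x,y)=xy$ and
\[
M=\gamma^{-1}\begin{pmatrix}0&\alpha\\1&1\end{pmatrix}\in\mathrm{SL}_2(K),
\qquad\text{so that}\qquad
MM^\sigma=\gamma^{-q-1}\begin{pmatrix}\alpha&\alpha\\1&1+\alpha^q\end{pmatrix}.
\]
On $K$ we have $t_r=t_d+e\Tr$ and $t_{2r}=t_{2d}$. So the displayed map is $(\gamma f_1,\gamma^{q+1}f_2)$. Condition (i) holds because $\gamma[z,\phi z]=x^{q+1}+xy^q+\alpha y^{q+1}$.

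Condition (ii) follows from (i) by the usual argument for Hilbert's Theorem~90. Suppose that $\phi^mw=w\ne0$. For each $\lambda\in K$, the vector
\[
z_\lambda=\sum_{j=0}^{m-1}\phi^j(\lambda w)=\sum_{j=0}^{m-1}\lambda^{\sigma^j}\phi^jw
\]
is fixed by $\phi$. The automorphisms $\sigma^0,\dots,\sigma^{m-1}$ of $K$ are distinct, hence linearly independent over $K$. So some $z_\lambda$ is nonzero, and $[z_\lambda,\phi z_\lambda]=0$ contradicts (i).
\end{proof}

Without the terms involving $\gamma$, this map is the biprojective function of G\"olo\u{g}lu \cite{Gol}, as extended by Calderini, Li and Villa \cite{CLV}. Two values of $d$ recover known theorems.
\begin{itemize}
\item Let $m\ge3$ be odd and $d=(m-1)/2$. Squaring the second coordinate gives exactly Calderini's extension \cite[Theorem E]{Cal} of Theorem~\ref{thm:main}.
\item Let $d=1$. Replace $(x,y)$ by $(\gamma x,\gamma y)$ and divide the two coordinates by $\gamma^3$ and $\gamma^5$. For $e=0$ this gives the family of Li, Zhou, Li and Qu \cite{LZLQ}, as extended in \cite{CLV}. For $e=1$ it gives \cite[Theorem D]{Cal}, which extends the switching family $F_1$ of \cite{HIK,IK}.
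\end{itemize}
According to \cite{Cal}, Theorem~\ref{thm:main} is also a special case of a conjecture of Ichanska and Kaleyski \cite[Conjecture 2]{IK} in which the exponent varies. We know that conjecture only through the account in \cite{Cal}. We therefore claim no priority for the functions in Corollary~\ref{cor:all}, and we make no claim about their equivalence classes.

\end{document}
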